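\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{Mean field error bounds for Markov processes on large networks via a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the error bounds of Keliger and R\'ath for the N-Intertwined Mean Field Approximation (NIMFA) of Markov processes on weighted directed hypergraphs. The original argument couples the process to a branching structure and applies the BK inequality. Here we subtract two differential equations and look at the event where the error exceeds the proposed bound the most. The maximal and the average error are then each bounded by substituting one quadratic function, and the constants improve.

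The same method gives the matching lower bound, of order one over the average degree, and the variance bound for subpopulations. We also show that when interactions of several orders are mixed, the maximal incoming rate has to be understood as in the original proof, and not as in the printed definition.
\end{abstract}

\section{Introduction}

Epidemics, opinions and spins on a network are commonly modeled by Markov processes in which a vertex changes its state under the influence of other vertices. The forward equation of such a process has exponentially many unknowns. NIMFA \cite{VM} treats the vertices as if they were independent, which leaves one equation for each vertex and state.

Keliger and R\'ath \cite{KR} determined how much is lost in this step. Their main result bounds (i) the maximal error of NIMFA on directed hypergraphs \cite[Theorem 4.14]{KR} and (ii) its average error under symmetric pair interactions \cite[Theorem 4.16]{KR}. On a graph of average degree $\bar d$, under a norm condition on the rates, both bounds are of order $1/\bar d$, and this order is attained.

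Our contribution is a simpler proof of (i) and (ii). It rests on the following observation. Take an event determined by the states in a vertex set $A$. An interaction that acts on $A$ from outside contributes to the derivative of its probability by the same formula under the true law and under the NIMFA product law. Such interactions pass errors from larger sets to $A$, and only interactions inside $A$ create them. A maximum principle turns this into a bound.

The whole proof of (i) and (ii) consists of Section \ref{s:comparison} and the substitutions that open Sections \ref{s:proof_max} and \ref{s:proof_avg}. Beyond calculus it needs the forward equation of a finite Markov chain and the spectral theorem. With a few more lines we recover the lower bounds \cite[Theorems 4.20 and 4.22]{KR} and the concentration bounds \cite[Theorem 4.4]{KR}. The other results of \cite{KR} are not revisited, and no result of \cite{KR} is used.

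Section \ref{s:related} compares the argument with earlier ones. Section \ref{s:setup} describes the model and Section \ref{s:results} lists the theorems. Section \ref{s:comparison} contains the comparison argument, from which the theorems are deduced in Section \ref{s:proofs}.

\section{Related works}\label{s:related}

Mean field limits on the complete graph go back to Kurtz \cite{Kurtz}. For NIMFA, Allmeier and Gast \cite{AG} obtained an error of order $1/N$ on dense networks with $N$ vertices, while \cite{SK,KH} give the order $1/\sqrt{\bar d}$ on sparser ones.

The only proof of (i) and (ii) that we know of is the one in \cite{KR}. It builds the process from Poisson point processes, explores them backward in time, and represents NIMFA by a branching structure on an enlarged probability space. The two agree until some vertex is met twice. The probability of this is estimated with a pure birth process for (i), and with branching random walks and the BK inequality for marked Poisson processes for (ii). None of these steps is needed below. For exchangeable particles, a coupling of this kind was used by Graham and M\'el\'eard \cite{GM}.

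Our argument belongs to the BBGKY approach, where separating the interactions inside a group of particles from those coming from outside is classical. Paul, Pulvirenti and Simonella \cite{PPS} describe this hierarchy for exchangeable jump processes and prove total variation bounds through correlation errors. The closest method to ours is that of Lacker, Yeung and Zhou \cite{LYZ}, who extend \cite{Lacker} to non-exchangeable diffusions with pair interactions and bounded row sums. They derive differential inequalities for relative entropies, indexed by vertex sets and driven by the pair interaction case of our operator \eqref{eq:G}, and solve them through moments of a percolation process. The set-indexed hierarchy, and the idea of testing this operator on polynomials of low degree, should be credited to them. What we add is that in the model of \cite{KR} such a hierarchy holds directly for probabilities of events, and that explicit supersolutions give (i) and (ii) in full.

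Moving events by inverse images of update maps is a standard duality, see Sturm and Swart \cite{SS}. Bounding covariances by the exponential of an influence matrix is in the spirit of Liggett \cite[Section I.4]{Liggett}. Simon and Kiss \cite{SimonKiss} use differential inequalities to determine the sign of the NIMFA error for epidemics.

\section{Setup}\label{s:setup}

Section \ref{s:rates} presents the model of \cite{KR}, with a single index for each possible transition. Section \ref{s:nimfa} defines its approximation.

\subsection{Transition rates}\label{s:rates}

Let $V$ be a set of $N$ vertices, $\cS$ a finite set of states and $M\ge1$ an integer. The dynamics is given by finitely many \emph{rules}. A rule $\alpha$ has a rate $r_\alpha\ge0$, a target $i_\alpha\in V$ and a base $J_\alpha\subseteq V\setminus\{i_\alpha\}$ with $|J_\alpha|\le M$. It also specifies states $\tilde s_{\alpha,j}$ for $j\in J_\alpha$ and two states $s'_\alpha\ne s_\alpha$. Its update map $f_\alpha:\cS^V\to\cS^V$ changes the state of $i_\alpha$ to $s_\alpha$ if $i_\alpha$ is in state $s'_\alpha$ and every $j\in J_\alpha$ is in state $\tilde s_{\alpha,j}$. Otherwise it does nothing. The \emph{order} of the rule is $|J_\alpha|$, and rules of order $0$ are self-interactions.

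The Markov chain $\sigma(t)\in\cS^V$ jumps from $x$ to $f_\alpha(x)$ at rate $r_\alpha$, for each $\alpha$. The initial states $\sigma_i(0)$ are independent, with arbitrary distributions.

The influence of $j$ on $i$ and the incoming rate of $i$ are
\[
R_{ji}:=\sum_{\alpha:\ i_\alpha=i,\ j\in J_\alpha}r_\alpha,
\qquad
\delta_i:=\sum_{\alpha:\ i_\alpha=i,\ J_\alpha\ne\emptyset}r_\alpha .
\]
Put $\tilde r_{max}:=\max_{i,j}R_{ji}$ and $\delta_{max}:=\max_i\delta_i$. The matrix $R$ is nonnegative with zero diagonal. We write $\|R\|_p$ for its $\ell^p$ operator norm and $\one_A$ for the indicator vector of a set $A$. If $M=1$ and $R=R^\intercal$, then $\|R\|_2$ is the spectral radius of $R$, so
\begin{equation}\label{eq:norms}
\|R\|_2\le\|R\|_1=\delta_{max}.
\end{equation}

\begin{remark}[The meaning of $\delta_{max}$]\label{r:delta}
Let $\delta_i^{(m)}$ be the part of $\delta_i$ due to rules of order $m$. The definition of the maximal incoming rate printed in \cite{KR} is $\delta^\circ_{max}:=\max_i\max_{m\ge1}\delta_i^{(m)}$. It equals $\delta_{max}$ for graphs and for uniform hypergraphs, and in general $\delta^\circ_{max}\le\delta_{max}\le M\delta^\circ_{max}$. The birth process comparison in \cite{KR} uses this quantity as a bound on the rate of all orders together, which is our $\delta_{max}$. Proposition \ref{p:delta} shows that (i) is false with $\delta^\circ_{max}$.
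\end{remark}

\subsection{The N-intertwined Mean Field Approximation}\label{s:nimfa}

Let $y_{i,s}(t):=\pr(\sigma_i(t)=s)$. NIMFA approximates $y_i=(y_{i,s})_{s\in\cS}$ by the solution of
\begin{equation}\label{eq:nimfa}
\dot z_i=\sum_{\alpha:\ i_\alpha=i}r_\alpha\Big(\prod_{j\in J_\alpha}z_{j,\tilde s_{\alpha,j}}\Big)z_{i,s'_\alpha}\big(\one_{\{s_\alpha\}}-\one_{\{s'_\alpha\}}\big),
\qquad z_i(0)=y_i(0).
\end{equation}
Each $z_i(t)$ is a probability vector, defined for all $t\ge0$. To see this, replace the products over $J_\alpha$ by their absolute values. The system is still locally Lipschitz, and each $z_i$ now solves the forward equation of a time-inhomogeneous Markov chain on $\cS$. Hence $z_i$ remains a probability vector, the solution is global, and the absolute values have no effect.

The error at vertex $i$ is
\[
\eps_i(t):=\max_{s\in\cS}|y_{i,s}(t)-z_{i,s}(t)|.
\]

\section{Results}\label{s:results}

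Section \ref{s:conc} is about fluctuations. The main results, on the maximal and the average error of NIMFA, are in Sections \ref{s:max} and \ref{s:avg}. They do not depend on Section \ref{s:conc}.

\subsection{Concentration results}\label{s:conc}

For $A\subseteq V$ let $A^\alpha:=A\cup J_\alpha$ if $i_\alpha\in A$, and $A^\alpha:=A$ otherwise. Let $(\cH_A(t),\cH_B(t))$ be the Markov chain that starts from $(A,B)$ and jumps from $(H,K)$ to $(H^\alpha,K^\alpha)$ at rate $r_\alpha$. For singletons these are the information sets $\cH_i(t),\cH_j(t)$ of \cite{KR}.

\begin{theorem}[Concentration bounds]\label{t:conc}
Let $\emptyset\ne\cM\subseteq V$, and let $\bar\xi^{\cM}_s(t)$ be the proportion of vertices $i\in\cM$ with $\sigma_i(t)=s$. Then
\[
\Var\big(\bar\xi^{\cM}_s(t)\big)\le\frac{1}{4|\cM|^2}\sum_{i,j\in\cM}\pr\big(\cH_i(t)\cap\cH_j(t)\ne\emptyset\big),
\qquad
\Var\big(\bar\xi^{\cM}_s(t)\big)\le\frac{e^{2\|R\|_2t}}{4|\cM|}.
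\]
\end{theorem}

The proof is in Section \ref{s:proof_conc}. In \cite[Theorem 4.4]{KR} the factors $\frac14$ are absent and the second bound assumes $M=1$.

\subsection{Mean field approximation -- $\ell^\infty$ error}\label{s:max}

\begin{theorem}[NIMFA $\ell^\infty$ upper bound]\label{t:max}
For all $t\ge0$,
\[
\max_{i\in V}\eps_i(t)\le(M+1)\,t\,e^{2M\delta_{max}t}\,\tilde r_{max}.
\]
\end{theorem}

This is \cite[Theorem 4.14]{KR}, read as in Remark \ref{r:delta}, with $2M$ lowered to $M+1$. The next statement only serves to justify that reading.

\begin{proposition}[The orders must be added up]\label{p:delta}
There are $M$, a process and a time $t$ such that $\max_i\eps_i(t)>2Mt\,e^{2M\delta^\circ_{max}t}\,\tilde r_{max}$.
\end{proposition}

Both are proved in Section \ref{s:proof_max}.

\subsection{Mean field approximation -- $\ell^1$ error}\label{s:avg}

\begin{theorem}[NIMFA $\ell^1$ upper bounds]\label{t:avg}
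If $M=1$ and $R=R^\intercal$, then for all $t\ge0$,
\begin{align}
\frac1N\sum_{i\in V}\eps_i(t)&\le t^2e^{3\delta_{max}t}\,\frac1N\sum_{i\in V}(R^2)_{ii},\label{eq:avg1}\\
\frac1N\sum_{i\in V}\eps_i(t)&\le t^2e^{3\|R\|_2t}\sqrt{\frac1N\sum_{i\in V}(R^2)_{ii}^2}.\label{eq:avg2}
\end{align}
\end{theorem}

These are the bounds of \cite[Theorem 4.16]{KR}, divided by $4$. For the opposite direction consider the SI process on $R$. Here $\cS=\{S,I\}$, and the only rules are that a vertex $j$ in state $I$ turns a vertex $i$ from $S$ to $I$ at rate $R_{ji}$.

\begin{theorem}[NIMFA lower bound]\label{t:lower}
Start the SI process on $R$, which need not be symmetric, with each vertex in state $I$ with probability $\frac12$. Then for all $i\in V$ and $t\ge0$,
\[
\eps_i(t)\ge\frac{t^2}{16}\sum_{j\in V}e^{-(\delta_i+\delta_j)t}R_{ji}^2 .
\]
\end{theorem}

\begin{corollary}[The error on simple graphs]\label{c:graph}
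Let $M=1$ and $R_{ij}=a_{ij}/\bar d$, where $(a_{ij})$ is the adjacency matrix of a simple graph with average degree $\bar d>0$. Then
\[
\frac{t^2e^{-2\|R\|_2^2t}}{16\,\bar d}\le\frac1N\sum_{i\in V}\eps_i(t)\le\frac{t^2e^{3\|R\|_2t}\|R\|_2}{\bar d},
\]
where the upper bound holds for every process and the lower bound for the one in Theorem \ref{t:lower}.
\end{corollary}

These three statements are proved in Section \ref{s:proof_avg}.

\section{The comparison argument}\label{s:comparison}

In Section \ref{s:derivative} we differentiate the error that NIMFA makes on an event. In Section \ref{s:principle} we bound this error by any supersolution of a linear equation on vertex sets.

\subsection{The derivative of the error}\label{s:derivative}

Let $\pi_t$ be the law of $\sigma(t)$, let $\mu_t:=\bigotimes_{i\in V}z_i(t)$, and let $w_t:=\pi_t-\mu_t$. The initial states are independent, so $w_0=0$.

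Let $\cF_A$ be the family of events $F\subseteq\cS^V$ that depend only on the coordinates in $A$, and put $F^\alpha:=f_\alpha^{-1}(F)$. Fix $A\subseteq V$ and $F\in\cF_A$. Then $F^\alpha\in\cF_{A^\alpha}$, and $F^\alpha=F$ unless $i_\alpha\in A$. So the forward equation reads
\begin{equation}\label{eq:pi}
\dot\pi_t(F)=\sum_{\alpha:\ i_\alpha\in A}r_\alpha\big[\pi_t(F^\alpha)-\pi_t(F)\big].
\end{equation}

Let $z^\alpha(t)$ be the law of the updated state $f_\alpha(x)_{i_\alpha}$ when $x$ has law $\mu_t$. Equation \eqref{eq:nimfa} says precisely that $\dot z_i=\sum_{\alpha:\,i_\alpha=i}r_\alpha(z^\alpha-z_i)$. Let $\mu_t^\alpha$ be the product measure obtained from $\mu_t$ by replacing the factor $z_{i_\alpha}$ with $z^\alpha$. Since $\mu_t(F)$ is multilinear in $(z_i)_{i\in A}$, the product rule gives
\begin{equation}\label{eq:mu}
\dot\mu_t(F)=\sum_{\alpha:\ i_\alpha\in A}r_\alpha\big[\mu^\alpha_t(F)-\mu_t(F)\big].
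\end{equation}

Call a rule with target in $A$ \emph{external} if $J_\alpha\cap A=\emptyset$ and \emph{internal} otherwise. If $\alpha$ is external, then under $\mu_t$ the updated state of $i_\alpha$ is independent of the states in $A\setminus\{i_\alpha\}$, and so $\mu^\alpha_t(F)=\mu_t(F^\alpha)$. Subtracting \eqref{eq:mu} from \eqref{eq:pi}, we get
\begin{equation}\label{eq:w}
\dot w_t(F)=\sum_{\alpha\text{ ext.}}r_\alpha\big[w_t(F^\alpha)-w_t(F)\big]
+\sum_{\alpha\text{ int.}}r_\alpha\big[\pi_t(F^\alpha)-\mu^\alpha_t(F)-w_t(F)\big].
\end{equation}
The total rate of the internal rules is at most $\sum_{i,j\in A}R_{ji}=\one_A^\intercal R\one_A$.

\subsection{The maximum principle}\label{s:principle}

We use the following standard fact.

\begin{lemma}[Maximum principle]\label{l:max}
Let $(g_k)$ be finitely many differentiable functions on $[0,\infty)$ with $g_k(0)\le0$. Suppose that $\dot g_k(t)\le0$ whenever $g_k(t)=\max_lg_l(t)>0$. Then $g_k(t)\le0$ for all $k$ and $t$.
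\end{lemma}

\begin{proof}
Otherwise, for a small $\eta>0$ there is a first time $t>0$ at which some $g_k$ reaches $\eta(1+t)$. At that time $g_k(t)$ is maximal and positive, while $\dot g_k(t)\ge\eta$.
\end{proof}

For a function $U$ on the subsets of $V$ define
\begin{equation}\label{eq:G}
\cG U(A):=\sum_{\alpha\text{ external for }A}r_\alpha\big[U(A\cup J_\alpha)-U(A)\big].
\end{equation}

\begin{lemma}[Supersolutions bound the error]\label{l:super}
Let $U_t(A)\ge0$ be differentiable in $t$, and suppose that for all $A\subseteq V$ and $t\ge0$,
\begin{equation}\label{eq:super}
\dot U_t(A)\ge\cG U_t(A)+\one_A^\intercal R\one_A .
\end{equation}
Then $|w_t(F)|\le U_t(A)$ for all $F\in\cF_A$. In particular, $\eps_i(t)\le U_t(\{i\})$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{l:max} to the functions $w_t(F)-U_t(A)$, indexed by the pairs $(A,F)$ with $F\in\cF_A$. They are nonpositive at $t=0$. Suppose that $(A,F)$ attains a positive maximum at time $t$. By maximality, every external rule satisfies
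\[
w_t(F^\alpha)-w_t(F)\le U_t(A\cup J_\alpha)-U_t(A).
\]
By positivity, $w_t(F)>0$, so each bracket in the second sum of \eqref{eq:w} is at most $1$. Hence
\[
\dot w_t(F)\le\cG U_t(A)+\one_A^\intercal R\one_A\le\dot U_t(A),
\]
as Lemma \ref{l:max} requires. Thus $w_t(F)\le U_t(A)$ for all pairs. Passing to the complement of $F$ changes the sign of $w_t(F)$.
\end{proof}

\section{Proofs}\label{s:proofs}

The three subsections follow the order of Section \ref{s:results} and can be read independently.

\subsection{Proof of the concentration results of Section \ref{s:conc}}\label{s:proof_conc}

\begin{proof}[Proof of Theorem \ref{t:conc}]
Let $U_t(A,B)$ be either of the functions
\[
\pr\big(\cH_A(t)\cap\cH_B(t)\ne\emptyset\big),\qquad\big\langle e^{tR}\one_A,e^{tR}\one_B\big\rangle .
\]
Both are nonnegative, and at least $1$ if $A$ meets $B$. For disjoint $A$ and $B$, both satisfy
\begin{equation}\label{eq:UAB}
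\dot U_t(A,B)\ge\sum_\alpha r_\alpha\big[U_t(A^\alpha,B^\alpha)-U_t(A,B)\big].
\end{equation}
For the first function this is the backward equation. For the second, note that each rule changes at most one of the two sets, and that $e^{tR}\ge0$ and $\sum_\alpha r_\alpha(\one_{A^\alpha}-\one_A)\le R\one_A$ entrywise.

For $F\in\cF_A$ and $G\in\cF_B$ let $c_t(F,G):=\pi_t(F\cap G)-\pi_t(F)\pi_t(G)$. As a covariance of indicators it is at most $\frac14$. Hence $4c_t(F,G)-U_t(A,B)$ can be positive only for disjoint $A$ and $B$, and by independence it is never positive at $t=0$. For disjoint $A$ and $B$, each rule changes at most one of $F$ and $G$, so \eqref{eq:pi} gives
\[
\dot c_t(F,G)=\sum_\alpha r_\alpha\big[c_t(F^\alpha,G^\alpha)-c_t(F,G)\big].
\]
Comparing with \eqref{eq:UAB}, we see that $4\dot c_t\le\dot U_t$ at any $(A,B,F,G)$ where $4c_t-U_t$ has a positive maximum. Lemma \ref{l:max} yields $4c_t(F,G)\le U_t(A,B)$. Take $F=\{x_i=s\}$ and $G=\{x_j=s\}$, sum over $i,j\in\cM$, and use $\|e^{tR}\one_{\cM}\|_2^2\le e^{2\|R\|_2t}|\cM|$.
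\end{proof}

\subsection{Proofs of the $\ell^\infty$ results of Section \ref{s:max}}\label{s:proof_max}

\begin{proof}[Proof of Theorem \ref{t:max}]
Write $n=|A|$ and let
\[
U_t(A):=n(n+M)\,t\,e^{2M\delta_{max}t}\,\tilde r_{max}.
\]
The external rules with nonempty base have total rate at most $n\delta_{max}$. Each of them raises $n$ by at most $M$, and hence raises $n(n+M)$ by at most $2M(n+M)$. Therefore
\[
\cG U_t(A)+\one_A^\intercal R\one_A\le2M\delta_{max}U_t(A)+n^2\tilde r_{max}\le\dot U_t(A),
\]
and Lemma \ref{l:super} gives the theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:delta}]
We let one vertex push the system away from an unstable equilibrium. For an integer $m$ put $\theta=0.2/m$, $u_0=1-2/m$, $b=u_0-2\theta$ and $\gamma=\frac m2u_0^{m+1}$. Since $(m-1)b^m-\gamma\sim(e^{-2.4}-\frac12e^{-2})m\to\infty$, we can fix $m\ge3$ with $(m-1)b^m-\gamma\ge5$. Let $M=2m$, $\cS=\{0,1\}$ and $0<\eta\le1/m$.

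Take three classes $V_1,V_2,V_3$ of $n$ vertices each, and one more vertex $o$. The initial probability of state $1$ is $u_0$ on $V_1\cup V_2$, $1$ on $V_3$, and $\theta$ at $o$. Only the vertices $i\in V_1\cup V_2$ change state, according to the following rules.
\begin{itemize}
\item Vertex $i$ turns from $0$ to $1$ by itself at rate $\gamma$.
\item For each $k=1,\dots,m$, a total rate $1/m$ is shared equally by the bases made of $k$ vertices of $V_3$ and $m$ vertices of the class among $V_1,V_2$ not containing $i$. Such a base turns $i$ from $1$ to $0$ if all its vertices are in state $1$.
\item If $o$ is in state $1$, it turns each $i\in V_2$ from $1$ to $0$ at rate $\eta$.
\end{itemize}
Then $2M\delta^\circ_{max}=4$. Vertices other than $o$ have influence at most $m/n$, so $\tilde r_{max}=\eta$ for large $n$.

Given $\sigma_o(0)=0$, the process is the one without the last type of rule. For that process NIMFA stays at $u_0$ on $V_1\cup V_2$, because $\gamma(1-u_0)=u_0^{m+1}$. Applying Theorem \ref{t:max} to it and removing the conditioning, we get for fixed $t$
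\begin{equation}\label{eq:stay}
\max_{i\in V_1\cup V_2}|y_{i,1}(t)-u_0|\le\theta+O(1/n).
\end{equation}
For the full process, the values $u$ and $v$ of $z_{i,1}$ on $V_1$ and $V_2$ do not depend on $n$:
\[
\dot u=\gamma(1-u)-uv^m,\qquad\dot v=\gamma(1-v)-vu^m-\theta\eta v,\qquad u(0)=v(0)=u_0 .
\]
Let $T$ be the first time at which $u$ or $v$ is at distance $2\theta$ from $u_0$. Up to this time $u,v\ge b$, and $h=u-v$ satisfies $\dot h=\lambda h+\theta\eta v$ with $\lambda=\sum_{l=1}^{m-1}u^lv^{m-l}-\gamma\ge5$. Thus $4\theta\ge h(t)\ge\theta\eta b(e^{5t}-1)/5$, which gives $e^{5T}\le1+20/(b\eta)$.

By \eqref{eq:stay}, $\max_i\eps_i(T)\ge\theta-O(1/n)$. On the other hand $2MTe^{4T}\eta\to0$ as $\eta\to0$. Choose $\eta$ small and then $n$ large.
\end{proof}

\subsection{Proofs of the $\ell^1$ results of Section \ref{s:avg}}\label{s:proof_avg}

\begin{proof}[Proof of Theorem \ref{t:avg}]
Let $Q:=\frac12(e^{2tR}-I)$, let $q$ be the vector of its diagonal entries, and let $v:=(e^{tR}-I)q$. All entries of $Q$, $\dot Q$ and $e^{tR}-I$ are nonnegative, so entrywise
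\[
\dot Q=R(2Q+I),\qquad\dot v\ge Re^{tR}q=R(q+v).
\]
Take
\[
U_t(A):=\one_A^\intercal Q\one_A+\one_A^\intercal v .
\]
Adding a vertex $j\notin A$ to $A$ increases $U_t$ by the $j$th entry of the nonnegative vector $2Q\one_A+q+v$. In \eqref{eq:G} this happens at rate $\sum_{i\in A}R_{ji}=(\one_A^\intercal R)_j$. Hence
\[
\cG U_t(A)+\one_A^\intercal R\one_A\le\one_A^\intercal R(2Q+I)\one_A+\one_A^\intercal R(q+v)\le\dot U_t(A).
\]
By Lemma \ref{l:super}, the vector of errors satisfies $\eps(t)\le q+v=e^{tR}q$ entrywise.

Apply $e^x-1-x\le\frac12x^2e^{|x|}$ to the eigenvalues of $2tR$. It shows that the matrix $t^2e^{2\|R\|_2t}R^2-(Q-tR)$ is positive semidefinite. As $R_{ii}=0$, its diagonal gives $q_i\le t^2e^{2\|R\|_2t}(R^2)_{ii}$. Therefore, for every $1\le p\le\infty$,
\[
\|\eps(t)\|_p\le t^2e^{(\|R\|_p+2\|R\|_2)t}\,\big\|\big((R^2)_{ii}\big)_{i\in V}\big\|_p .
\]
The case $p=1$ and \eqref{eq:norms} give \eqref{eq:avg1}. The case $p=2$ and $\|\eps\|_1\le\sqrt N\|\eps\|_2$ give \eqref{eq:avg2}.
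\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lower}]
Let $F_A$ be the event that all vertices of $A$ are in state $S$, and let $W_t(A):=w_t(F_A)$. Consider the rule $\alpha$ by which $j$ infects $i\in A$. We have $F_A^\alpha=F_{A\cup\{j\}}$ and $\mu_t^\alpha(F_A)=\mu_t(F_A)z_{j,S}$. So \eqref{eq:w} becomes
\[
\dot W_t(A)=\cG W_t(A)+\mu_t(F_A)\sum_{i,j\in A}R_{ji}z_{j,I}(t).
\]
The last term is nonnegative, so Lemma \ref{l:max}, applied to the functions $-W_t(A)$, shows that $W_t\ge0$. From \eqref{eq:nimfa} we have $z_{j,I}(t)\ge\frac12$ and $z_{j,S}(t)\ge\frac12e^{-\delta_jt}$. Hence, for $j\ne i$,
\begin{align*}
\dot W_t(\{i,j\})&\ge-(\delta_i+\delta_j)W_t(\{i,j\})+\tfrac18R_{ji}e^{-(\delta_i+\delta_j)t},\\
\dot W_t(\{i\})&=-\delta_iW_t(\{i\})+\sum_{k\ne i}R_{ki}W_t(\{i,k\}).
\end{align*}
The first line gives $W_t(\{i,j\})\ge\frac t8R_{ji}e^{-(\delta_i+\delta_j)t}$. The second then gives
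\[
\eps_i(t)=W_t(\{i\})\ge\frac18\sum_jR_{ji}^2e^{-\delta_it}\int_0^t\tau e^{-\delta_j\tau}\,\mathrm d\tau\ge\frac{t^2}{16}\sum_jR_{ji}^2e^{-(\delta_i+\delta_j)t}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:graph}]
Here $R_{ji}^2=R_{ji}/\bar d$, so $(R^2)_{ii}=\delta_i/\bar d$. Also $\frac1N\sum_i\delta_i^2=\frac1N\|R\one_V\|_2^2\le\|R\|_2^2$. The upper bound now follows from \eqref{eq:avg2}. The weights $R_{ji}/N$ sum to $1$, so Theorem \ref{t:lower} and Jensen's inequality give
\[
\frac1N\sum_i\eps_i(t)\ge\frac{t^2}{16\,\bar d}\sum_{i,j}\frac{R_{ji}}Ne^{-(\delta_i+\delta_j)t}\ge\frac{t^2}{16\,\bar d}\exp\Big(-\frac{2t}N\sum_i\delta_i^2\Big),
\]
which implies the lower bound.
\end{proof}

\end{document}
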